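# Plane partitions with a pit in an arbitrary position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein, Feigin and Merzon found the generating function of plane partitions with three prescribed asymptotics that avoid a box adjacent to a coordinate plane. We remove the restriction on the position of the box. The answer is an alternating sum of products of three determinants. We prove it with an independent weight for every line parallel to (1,1,1), so the weight of a plane partition determines it. As a consequence, the irreducible quotient of every resonant MacMahon module of quantum toroidal $\mathfrak{gl}_1$ is, in the Grothendieck ring, an explicit alternating sum of tensor products of Fock modules.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $(q)_\infty=\prod_{k\ge1}(1-q^k)$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$, and let $\mathbf 1=(1,1,1)$. The indices $c,d$ are taken modulo 3. A partition $\mu$ is identified with $\{(i,j)\in\mathbb N^2:j\le\mu_i\}$, and $\mu'$ is its transpose. Upper and lower sets refer to the coordinatewise order.

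Fix partitions $\lambda=(\lambda^1,\lambda^2,\lambda^3)$, and let
$$\pi_\lambda=\bigcup_d\{x\in\mathbb N^3:(x_{d+1},x_{d+2})\in\lambda^d\}$$
be the union of the three *legs*. A *plane partition with legs $\lambda$* is a lower set $\pi\subset\mathbb N^3$ containing $\pi_\lambda$, with $\pi\setminus\pi_\lambda$ finite. Its volume is
$$|\pi|=\#(\pi\cap[1,M]^3)-M\sum_d|\lambda^d|\qquad(M\gg0).$$

Fix $n=(n_1,n_2,n_3)\in\mathbb N_0^3$ with $n+\mathbf 1\notin\pi_\lambda$, and put $|n|=n_1+n_2+n_3$. Let $\mathcal P_n$ be the set of plane partitions with legs $\lambda$ that avoid the *pit* $n+\mathbf 1$. The problem is to compute
$$Z_n(q)=\sum_{\pi\in\mathcal P_n}q^{|\pi|}.$$

### Previous results

The case $n_2=n_3=0$ is due to MacMahon without legs; with legs, see [FFJMM]. Special cases with $n_3=0$ were treated in [FJMM1] and [MF].

The best result I know is that of Bershtein, Feigin and Merzon [BFM, Theorems 1–3], for $n_3=0$ and arbitrary legs. They write $Z_n(q)$ as a determinant, and equivalently as a "bosonic" sum of terms $\pm q^k/(q)_\infty^{n_1+n_2}$. They conjecture that this sum is the Euler characteristic of a resolution by tensor products of Fock modules. See [AFN] for a recent application of their formula.

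For $n_1n_2n_3\ne0$, Jafferis [Ja] studied the problem by transfer matrices. Gaiotto and Rapčák [GR, §9.3.6] expressed the case without legs as an inner product, interpreted as a projection onto supergroup invariants. They conjectured that the series $Z_n(q)$ are characters of the corner vertex algebras $Y_{n_1,n_2,n_3}$ and their degenerate modules; see also [PR]. I know of no general formula of the type of [BFM] in this range.

This range is also needed for the question, raised in the introduction of [FJMM1], of computing characters of resonant MacMahon modules in general. Indeed, nonempty legs can push the forbidden box away from all three coordinate planes.

### What is new

1. **Any pit.** Theorem A is a bosonic formula for all $n$ and all legs. For $n_3=0$ it is the formula of [BFM].
2. **All weights.** Theorem B lifts it to an identity in infinitely many variables, in which different plane partitions have different weights. This strengthens the statement of [BFM] even for $n_3=0$.
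3. **Modules.** Theorem C is a similar lift of Jacobi's identity for $(q)_\infty^3$. Together, Theorems B and C prove the identity in the Grothendieck ring that the conjectured Fock resolution would imply, and extend it to every pit (Corollary 6).

I do not construct the differentials of the resolution.

The proof cuts a plane partition along three rays through the pit, a device familiar from the enumeration of cyclically symmetric plane partitions (compare [An]). As in [BFM], the pieces are counted by the Lindström–Gessel–Viennot involution [Li, GV]. When all $n_c>0$, three families of paths must be glued in a cycle. The main step is a local form of Stanley's sieve for V-partitions [St, §2.5] that remains valid inside such a cycle.

## 2. Statements

### 2.1 The volume generating function

For each $d$ put
$$P^d_i=\lambda^d_i-i+n_{d+1}-n_{d+2},\qquad Q^d_j=(\lambda^d)'_j-j+n_{d+2}-n_{d+1},$$
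$$r_d=\#\{s\ge0:(n_{d+1}-s,\,n_{d+2}-s)\in\mathbb N^2\setminus\lambda^d\},\qquad r=\min_d r_d .$$
The values of $s$ counted by $r_d$ are $0,\dots,r_d-1$. Hence, for $1\le i\le n_{d+1}$ and $1\le j\le n_{d+2}$,
$$P^d_i\ge0\iff i\le n_{d+1}-r_d,\qquad Q^d_j\ge0\iff j\le n_{d+2}-r_d. \tag{1}$$
Let $P^d$ and $Q^d$ denote the strictly decreasing lists of these nonnegative values. Replacing $n$ by $n-t\mathbf 1$, where $0\le t\le r$, keeps the lists and replaces $r_d$ by $r_d-t$.

Let $A=(A^1,A^2,A^3)$ run over triples of integer lists $A^d=(A^d_1>\dots>A^d_{r_d}\ge0)$, and let $|A|$ be the sum of all entries. Define lists of lengths $n_{d+1}$ and $n_{d+2}$ by
$$X^d=(P^d,\,-A^d_1-1,\dots,-A^d_{r_d}-1),\qquad Y^d=(Q^d,\,A^d_1,\dots,A^d_{r_d}).$$
Set
$$\Theta_n(q)=\sum_A(-1)^{|A|}\,q^{\sum_{d,k}\binom{A^d_k+1}{2}}\prod_{c=1}^3\det\Big(q^{-X^{c+2}_iY^{c+1}_j}\Big)_{i,j=1}^{n_c}.$$
Empty determinants equal 1.

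To fix the normalization, write the entries of $n$ in decreasing order as $\alpha+\beta+\gamma,\ \beta+\gamma,\ \gamma$, and put
$$\Delta=\binom\beta2-\gamma-\sum_{k=0}^{\alpha-1}k(k+\beta)+\sum_d\sum_{(i,j)\in\lambda^d}\big(n_d+\min(i-n_{d+1},\,j-n_{d+2})\big).$$

**Theorem A.** *For all $\lambda$ and $n$ as above,*
$$Z_n(q)=q^{-\Delta}\sum_{t=0}^{r}\frac{q^{-t}\,\Theta_{n-t\mathbf 1}(q)}{(q)_\infty^{\,|n|-3t}}.$$

Since $(q)_\infty^3=\sum_{s\ge0}(-1)^s(2s+1)q^{\binom{s+1}2}$, this writes $Z_n(q)$ as an explicit sum of terms $\pm q^k/(q)_\infty^{|n|}$.

If $n_3=0$, then $r_1=r_2=r=0$, and $Q^2,P^1,P^3,Q^3$ are the lists $N,M,P,Q$ of [BFM]. Theorem A becomes their Theorem 2, up to the convention for the volume.

**Examples.** For $n=(1,1,1)$ and empty legs,
$$Z_n=1+\frac{\sum_{s\ge1}(-1)^{s-1}\binom{s+1}2q^{\binom{s+1}2}}{(q)_\infty^3}=1+q+3q^2+6q^3+13q^4+24q^5+48q^6+86q^7+159q^8+\cdots.$$
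Of the 160 plane partitions of 8, only the $2\times2\times2$ cube is excluded.

For $n=(1,1,1)$ and $\lambda=(\varnothing,\varnothing,(1))$,
$$Z_n=\frac{\sum_{s\ge0}(-1)^sq^{\binom{s+1}2}(1+q+\dots+q^s)}{(q)_\infty^3}=1+2q+5q^2+11q^3+24q^4+48q^5+95q^6+\cdots.$$

### 2.2 The refined identity

Let $\Lambda=\mathbb Z^3/\mathbb Z\mathbf 1$, and write $[y]$ for the class of $y$. We use three coordinate systems on $\Lambda$,
$$(u,v)_c=[ue_{c+1}+ve_{c+2}],\qquad\text{related by}\qquad (u,v)_{c+1}=(-v,\,u-v)_c. \tag{2}$$
For $J\subset\mathbb Z^2$ put $[J]_c=\{(u,v)_c:(u,v)\in J\}$.

**Degrees.** Let $H_R=\{[y]:\max_c y_c-\min_c y_c\le R\}$, a hexagon with $3R^2+3R+1$ points. Let $\Gamma$ be the group of functions $g:\Lambda\to\mathbb Z$ for which $\sum_{p\in H_R}g(p)$ is a polynomial in $R$ for large $R$. Define $\deg g$ to be *minus* the constant term of this polynomial. We identify subsets of $\Lambda$ with their indicator functions.

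A point has degree $-1$, and so does $\Lambda$. For $b\ge0$, the ray $\{[ke_d]:k>b\}$ has degree $b$. For the quadrant $C(x,y)=\{(u,v)\in\mathbb Z^2:u>x,\ v>y\}$ we have
$$\deg\,[C(x,y)]_c=\tau(x)+\tau(y)-xy,\qquad \tau(x)=\begin{cases}x(x+1)/2,&x<0,\\0,&x\ge0.\end{cases} \tag{3}$$
Indeed, $H_R$ is given by $|u|,|v|,|u-v|\le R$. For large $R$ it meets the quadrant in an $(R-x)\times(R-y)$ rectangle with two corners removed, of $\tau(x)$ and $\tau(y)$ points. Note that $\tau(-a-1)=\binom{a+1}2$ for $a\ge0$.

**The ring.** Let $\mathcal R$ be the ring of formal sums $\sum_{g\in\Gamma}m_g\mathbf e^g$ with $m_g\in\mathbb Z$, having only finitely many nonzero terms below any given degree. Multiplication is given by $\mathbf e^g\mathbf e^{g'}=\mathbf e^{g+g'}$.

A family in $\mathcal R$ is *summable* if only finitely many members have a term below any given degree. Summable families can be rearranged freely. The map $\mathbf e^g\mapsto q^{\deg g}$ is a ring homomorphism $\mathcal R\to\mathbb Z((q))$ that respects such sums.

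For $x,y\in\mathbb Z$ put
$$\Phi_c(x,y)=\sum_J\mathbf e^{[J]_c},$$
where $J$ runs over the upper sets contained in $C(x,y)$ with $C(x,y)\setminus J$ finite. These complements are translates of Young diagrams, so
$$\Phi_c(x,y)\longmapsto q^{\tau(x)+\tau(y)-xy}/(q)_\infty. \tag{4}$$

**Weights.** For $\pi\in\mathcal P_n$ define
$$g^n_\pi(p)=\#\{x\in\mathbb N^3\setminus\pi:\ x\notin n+\mathbb N^3,\ [x-n]=p\}.$$
This function determines the number of boxes of $\pi$ on each line parallel to $\mathbf 1$, and hence determines $\pi$. The proofs below show that it lies in $\Gamma$.

Put $\hat\pi=\pi\cup(\mathbb Z^3\setminus\mathbb N^3)$, and define
$$\mathcal E_n=\{\pi\in\mathcal P_n:n\in\hat\pi\},\qquad \mathbf Z_n=\sum_{\pi\in\mathcal P_n}\mathbf e^{g^n_\pi},\qquad \mathbf E_n=\sum_{\pi\in\mathcal E_n}\mathbf e^{g^n_\pi}.$$

**Theorem B.** *We have $\mathbf Z_n=\sum_{t=0}^r(\mathbf e^\Lambda)^t\,\mathbf E_{n-t\mathbf 1}$, and*
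$$\mathbf E_n=\sum_A(-1)^{|A|}\prod_{c=1}^3\det\Big(\Phi_c\big(X^{c+2}_i,Y^{c+1}_j\big)\Big)_{i,j=1}^{n_c}. \tag{5}$$

Adding a box $x$ to $\pi$ multiplies its weight by $\mathbf e^{-\delta_p}$, where $\delta_p$ is the indicator function of $p=[x-n]$. These elements, one for each line parallel to $\mathbf 1$, are the independent box weights.

**Theorem C.** *In $\mathcal R$,*
$$\mathbf e^\Lambda=\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)(-1)^{a+b}\,\Phi_1(0,b)\,\Phi_2(-a-1,-1)\,\Phi_3(-b-1,a).$$

Under (4), Theorem C becomes Jacobi's identity for $(q)_\infty^3$. Substituting it into Theorem B expresses $\mathbf Z_n$ as a signed sum of products, each having exactly $n_c$ factors $\Phi_c$ for every $c$.

## 3. Cutting along three rays

An *end* is either an integer $x$ (a *free* end) or a symbol $\bar b$ with $b\in\mathbb N_0$ (a *pinned* end). Its *level* is $\ell(x)=x$ or $\ell(\bar b)=0$.

For ends $\xi,\eta$, let $\mathcal S(\xi,\eta)$ be the set of upper sets $J\subset C(\ell(\xi),\ell(\eta))$ that are cofinite in this quadrant and satisfy
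$$(1,b+1)\in J\ \text{ if }\xi=\bar b,\qquad (k+1,1)\in J\ \text{ if }\eta=\bar k.$$
This set may be empty. Extend the definition of $\Phi_c$ by
$$\Phi_c(\xi,\eta)=\sum_{J\in\mathcal S(\xi,\eta)}\mathbf e^{[J]_c}.$$
All its terms have degree at least that of the quadrant. Also put $\rho_d(b)=\mathbf e^{\{[ke_d]\,:\,k>b\}}$, a monomial of degree $b$.

Suppose that both levels are nonnegative. For $J\in\mathcal S(\xi,\eta)$, form $J^+$ by adjoining $\{(0,v):v>b\}$ if $\xi=\bar b$, and $\{(u,0):u>k\}$ if $\eta=\bar k$. Then $J^+$ is an upper subset of $\mathbb N_0^2$ not containing $(0,0)$.

Order the ends of nonnegative level by
$$\bar0<\bar1<\bar2<\cdots<0<1<2<\cdots.$$

**Lemma 1.** *Let $\xi_1>\dots>\xi_N$ and $\eta_1>\dots>\eta_N$ be ends of nonnegative level. Then*
$$\det\big(\Phi_c(\xi_i,\eta_j)\big)_{i,j=1}^N=\sum\ \prod_{i=1}^N\mathbf e^{[J_i]_c},$$
*where the sum is over tuples $J_i\in\mathcal S(\xi_i,\eta_i)$ satisfying*
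$$(u+1,v+1)\in J_i^+\ \Longrightarrow\ (u,v)\in J_{i+1}^+\qquad(u,v\ge0,\ 1\le i<N). \tag{6}$$

*Proof.* Encode $J$ by its *profile*: $f(k)$ is the number of points of the lower set $\mathbb N_0^2\setminus J^+$ on the diagonal $u-v=k$. The profiles are exactly the functions $f:\mathbb Z\to\mathbb N_0$ with $f(0)\ge1$ that decrease by 0 or 1 at each step away from $k=0$.

The left end $\xi$ is $x$ if $f(k)=x+1>0$ for $k\ll0$. It is $\bar b$ if the support of $f$ starts at $-b$. The right end $\eta$ is read off symmetrically.

Say that $f$ and $f'$ *meet* at $k$ if $f(k)=f'(k)>0$. Expand the determinant as a signed sum over permutations $\sigma$ and profiles $f_i$ with ends $(\xi_i,\eta_{\sigma(i)})$.

Suppose that two profiles meet. Since the left ends are distinct, there is a smallest $k$ at which a meeting occurs. Take the lexicographically first pair meeting at $k$, and exchange their values to the right of $k$. This is an involution that exchanges two right ends, so it reverses the sign. It preserves the multiset $\{f_i(k')\}_i$ for every $k'$, and hence preserves the weight. These terms therefore cancel.

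Suppose that $f$ and $f'$ do not meet, and say $f(0)>f'(0)$. The support of $f'$ is an interval containing 0. On it, $f-f'$ never vanishes and changes by at most 1 at each step. So $f>f'$ on this support, and both ends of $f$ are at least the corresponding ends of $f'$.

Thus a family without meetings has $\sigma=\mathrm{id}$, and $f_i>f_{i+1}$ on the support of $f_{i+1}$. Conversely, these inequalities exclude all meetings. They are equivalent to (6). ∎

Let $B$ run over the same triples of lists as $A$. Put
$$\xi^d=(P^d,\bar B^d_1,\dots,\bar B^d_{r_d}),\qquad \eta^d=(Q^d,\bar B^d_1,\dots,\bar B^d_{r_d}).$$

**Proposition 2.**
$$\mathbf E_n=\sum_B\ \prod_{d,k}\rho_d(B^d_k)\ \prod_{c=1}^3\det\Big(\Phi_c\big(\xi^{c+2}_i,\eta^{c+1}_j\big)\Big)_{i,j=1}^{n_c}. \tag{7}$$

*Proof.* **Slices.** A set $I$ with $\mathbb N^3\subset I\subset\mathbb Z^3$ is determined by its slices
$$I_{c,s}=\{(u,v)\in\mathbb N_0^2:\ ue_{c+1}+ve_{c+2}-s\mathbf 1\in I\},\qquad s\ge0.$$
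Indeed, a point $y\notin\mathbb N^3$ is represented in the slices with $s=-\min(y_1,y_2,y_3)$, once for each $c$ at which the minimum is attained.

The upper sets $I$ with $0\notin I$ and $\mathbf 1\in I$ correspond exactly to the families of slices satisfying the following conditions.

* (a) Each $I_{c,s}$ is an upper subset of $\mathbb N_0^2$ not containing $(0,0)$.
* (b) $(0,k)\in I_{d+1,s}$ if and only if $(k,0)\in I_{d+2,s}$.
* (c) For $u,v\ge0$, if $(u+1,v+1)\in I_{c,s+1}$ then $(u,v)\in I_{c,s}$.

Here (b) says that the slices agree on their common points. To check the rest, consider the implication $y\in I\Rightarrow y+e_d\in I$ for $y\notin\mathbb N^3$. If the minimum coordinate of $y$ is attained at some $c\ne d$, the implication is an instance of (a). Otherwise it is an instance of (c) when $y_d<0$, and it is automatic when $y_d=0$.

**Legs.** To $\pi\in\mathcal P_n$ attach the upper set $I(\pi)=\{y:n+y\notin\hat\pi\}$. It contains $\mathbf 1$, and it omits 0 exactly when $\pi\in\mathcal E_n$. Its slices satisfy one more condition.

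* (d) $I_{c,s}=\varnothing$ for $s\ge n_c$. For $1\le i\le n_c$, the slice $I_{c,n_c-i}$ is a cofinite subset of $\mathbb N_0^2\cap C(P_i^{c+2},Q_i^{c+1})$.

To see this, note that the point $(u,v)$ of slice $(c,n_c-i)$ represents the box $x$ with
$$x_c=i,\qquad x_{c+1}=n_{c+1}-n_c+i+u,\qquad x_{c+2}=n_{c+2}-n_c+i+v.$$
For $i\le0$ this box lies in $\hat\pi$. For $i\ge1$, it lies in $\mathbb N^3$ and outside legs $c+2$ and $c+1$ exactly when $u>P^{c+2}_i$ and $v>Q_i^{c+1}$. Leg $c$ and the set $\pi\setminus\pi_\lambda$ remove only finitely many further points.

Conversely, let $I$ satisfy (a)–(d). By (d), it differs from $I(\pi_\lambda)$ in finitely many points. Every point of $\hat\pi_\lambda$ starts a ray in some positive coordinate direction that stays inside $\hat\pi_\lambda$. Since $I$ is an upper set, one point of $I\setminus I(\pi_\lambda)$ would therefore give infinitely many. So $I\subset I(\pi_\lambda)$, and $I=I(\pi)$ for a unique $\pi\in\mathcal E_n$.

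**Rays.** By (1), (a) and (d), the set $\{k:(0,k)\in I_{d+1,s}\}$ is empty for $s\ge r_d$. For $s<r_d$ it equals $\{k:k>b_{d,s}\}$ for some $b_{d,s}\ge0$.

For $s+1<r_d$ we have $(1,b_{d,s+1}+1)\in I_{d+1,s+1}$, so (c) gives $b_{d,s+1}>b_{d,s}$. Thus $B^d_k=b_{d,r_d-k}$ is a strictly decreasing list.

For fixed $B$, conditions (a), (b) and (d) say exactly that
$$I_{c,n_c-i}=J_{c,i}^+\quad\text{for some}\quad J_{c,i}\in\mathcal S(\xi^{c+2}_i,\eta^{c+1}_i)\qquad(1\le i\le n_c),$$
and that all other slices are empty. Condition (c) is (6), separately for each $c$. Counting the points of $I\setminus\mathbb N^3$ over each point of $\Lambda$ gives
$$\mathbf e^{g^n_\pi}=\prod_{d,k}\rho_d(B^d_k)\prod_{c,i}\mathbf e^{[J_{c,i}]_c}.$$
Lemma 1 now gives (7). The sum is summable, because the degrees in its $B$-term are at least $|B|$ minus a constant. ∎

## 4. The gluing lemma

The next lemma replaces two pinned ends on a common ray by two free ends. The remaining ends $\xi$ and $\eta$ may themselves be free or pinned, which is what lets us apply it around a cycle.

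**Lemma 3.** *Fix $d$ and ends $\xi,\eta$. Put*
$$W=\sum_{b\ge0}\Phi_{d+1}(\bar b,\eta)\,\rho_d(b)\,\Phi_{d+2}(\xi,\bar b),\qquad V_a=\Phi_{d+1}(-a-1,\eta)\,\Phi_{d+2}(\xi,a)\quad(a\in\mathbb Z).$$

1. *If $\ell(\eta)\ge0$, then $W=\sum_{a\ge0}(-1)^aV_a$.*
2. *If $\ell(\xi)\ge0$, then $W=-\sum_{a<0}(-1)^aV_a$.*
3. *If $\eta=-1$ and $\xi=\bar m$, then $\sum_{a\ge0}(-1)^aV_a=W+\delta_{m,0}\,\mathbf e^{\Lambda\setminus[C(0,-1)]_d}$.*

*Proof.* By (3), the degrees in $V_a$ are at least $a^2/2-O(|a|+1)$. The degrees in the $b$-term of $W$ are at least $b-O(1)$. So all the sums are summable.

Consider integer sequences $h=(h_u)_{u\in\mathbb Z}$ with the following boundary conditions.

* $h_u=\ell(\eta)$ for all large $u$. If $\eta=\bar k$, this is required for all $u>k$.
* $h_{-u}=\ell(\xi)-u$ for all large $u$. If $\xi=\bar m$, this is required for all $u>m$.

Put $S_h=\{(u,v)_{d+1}:v>h_u\}$. For $a\ge0$, let $\mathcal U_a$ be the set of such sequences satisfying
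$$\cdots<h_{-a-2}<h_{-a-1}<h_{-a}\ge h_{-a+1}\ge h_{-a+2}\ge\cdots,$$
and put $U_a=\sum_{h\in\mathcal U_a}\mathbf e^{S_h}$.

**The products $V_a$.** Let $a\ge0$. An element of $\mathcal S(-a-1,\eta)$ has the form
$$J=\{(u,v):u\ge-a,\ v>h_u\},\qquad h_{-a}\ge h_{-a+1}\ge\cdots,$$
subject to the first boundary condition. An element of $\mathcal S(\xi,a)$ has the form
$$J'=\{(u,v):v\ge a+1,\ u>h'_v\},\qquad h'_{a+1}\ge h'_{a+2}\ge\cdots,$$
with $h'_v=\ell(\xi)$ for large $v$. If $\xi=\bar m$, the pinning condition says that $a\le m$ and $h'_v=0$ for $v>m$.

Set $h_{-v}=h'_v-v$ for $v\ge a+1$. By (2), row $v$ of $[J']_{d+2}$ is column $-v$ of $S_h$. Hence $S_h$ is the disjoint union of $[J]_{d+1}$ and $[J']_{d+2}$.

The inequality $h'_v\ge h'_{v+1}$ becomes $h_{-v}>h_{-v-1}$. No relation is imposed between $h_{-a-1}$ and $h_{-a}$. Splitting according to whether $h_{-a-1}<h_{-a}$ gives
$$V_a=U_a+U_{a+1}. \tag{8}$$
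This holds for all $a\ge0$ if $\xi$ is free. If $\xi=\bar m$, it holds for $0\le a\le m$, and $V_a=0$ for $a>m$.

**The sum $W$.** Encode $J\in\mathcal S(\bar b,\eta)$ and $J'\in\mathcal S(\xi,\bar b)$ in the same way, by $(h_u)_{u>0}$ and $(h_u)_{u<0}$, and set $h_0=b$. The ray in $\rho_d(b)$ is column 0 of $S_h$. The conditions $(1,b+1)\in J$ and $(b+1,1)\in J'$ become $h_1\le h_0$ and $h_{-1}<h_0$.

So $W$ is the part of $U_0$ with $h_0\ge0$. Every $h\in\mathcal U_0$ satisfies $h_0\ge\ell(\eta)$ and $h_0\ge\ell(\xi)$. Thus $W=U_0$ in all three cases of the lemma.

**Telescoping.** If $\xi$ is free, (8) gives $\sum_{a\ge0}(-1)^aV_a=U_0$, since the degrees in $U_a$ tend to infinity. If $\xi=\bar m$, it gives
$$\sum_{a\ge0}(-1)^aV_a=U_0+(-1)^mU_{m+1}.$$
A sequence in $\mathcal U_{m+1}$ satisfies $-m-1=h_{-m-1}\ge\ell(\eta)$. For $\ell(\eta)\ge0$ this is impossible, which proves part 1.

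For $\eta=-1$ it forces $m=0$ and $h_u=\min(u,-1)$. By (2), the complement of this $S_h$ is $[C(0,-1)]_d$. This proves part 3.

Finally, the reflection exchanging $e_{d+1}$ and $e_{d+2}$ preserves degrees and fixes $\rho_d(b)$. It exchanges $\Phi_{d+1}(\xi,\eta)$ with $\Phi_{d+2}(\eta,\xi)$. Applied to part 1, with the roles of $\xi$ and $\eta$ exchanged, it gives $W=\sum_{a\ge0}(-1)^aV_{-a-1}$ when $\ell(\xi)\ge0$. This is part 2. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

For $\pi\in\mathcal P_n$, let $t\ge0$ be least with $n-t\mathbf 1\in\hat\pi$. Then $t\le r$, because $n-r\mathbf 1\in\hat\pi_\lambda$. This gives
$$\mathcal P_n=\bigsqcup_{t=0}^r\mathcal E_{n-t\mathbf 1}.$$
For $\pi\in\mathcal E_{n-t\mathbf 1}$ we have $g^n_\pi=g^{n-t\mathbf 1}_\pi+t$ at every point of $\Lambda$. The first assertion follows.

It remains to show that the right sides of (5) and (7) agree. Permuting the entries of $A^d$, or of $B^d$, permutes the rows of one determinant and the columns of another in the same way. Repeated entries give zero. So, after multiplying both sides by $r_1!\,r_2!\,r_3!$, we may sum over arbitrary lists of nonnegative integers.

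Call the pairs $\nu=(d,k)$ with $1\le k\le r_d$ *joints*, and write $a_\nu$ for the corresponding summation variable. Expand the three determinants, and fix the permutations $\sigma_c\in S_{n_c}$.

For a set $T$ of joints, form lists $\xi^d,\eta^d$ that begin with $P^d,Q^d$. Their entries belonging to the joint $\nu=(d,k)$ are, respectively,
$$-a_\nu-1\ \text{ and }\ a_\nu\quad\text{if }\nu\in T,\qquad\qquad \bar a_\nu\ \text{ and }\ \bar a_\nu\quad\text{if }\nu\notin T.$$
Define
$$\Sigma_T=\sum_{(a_\nu)}\ \prod_{\nu\in T}(-1)^{a_\nu}\prod_{\nu=(d,k)\notin T}\rho_d(a_\nu)\ \prod_c\prod_{i=1}^{n_c}\Phi_c\big(\xi^{c+2}_i,\eta^{c+1}_{\sigma_c(i)}\big).$$
The empty set $T$ gives the contribution to (7), and the set of all joints gives the contribution to (5). It suffices to show that $\Sigma_T$ does not depend on $T$.

For every $T$, *the second argument of every factor $\Phi_c$ has nonnegative level*. Let $L\ge0$ bound all entries of the lists $P^d$ and $Q^d$. By (3), a factor $\Phi_c(\xi,\eta)$ has degrees at least $\tau(\ell(\xi))-L\,\ell(\eta)$. The degrees in a summand of $\Sigma_T$ are therefore at least
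$$\sum_{\nu\in T}\left(\binom{a_\nu+1}2-La_\nu\right)+\sum_{\nu\notin T}a_\nu-|n|L^2.$$
Hence $\Sigma_T$ is summable, and we may sum over any one variable first.

Let $\nu=(d,k)\notin T$. The variable $a_\nu$ occurs in exactly three factors,
$$\Phi_{d+1}(\bar a_\nu,\eta)\,\rho_d(a_\nu)\,\Phi_{d+2}(\xi,\bar a_\nu).$$
Here $\eta$ is an entry of $\eta^{d+2}$ and $\xi$ is an entry of $\xi^{d+1}$, so neither depends on $a_\nu$. Also $\ell(\eta)\ge0$. Part 1 of Lemma 3 gives $\Sigma_T=\Sigma_{T\cup\{\nu\}}$. ∎

### Proof of Theorem A

Apply $\mathbf e^g\mapsto q^{\deg g}$ to Theorem B. By (4), the right side of (5) becomes $\Theta_n(q)/(q)_\infty^{|n|}$, and $\mathbf e^\Lambda$ becomes $q^{-1}$. It remains to prove that
$$\deg g^n_\pi=|\pi|+\Delta. \tag{9}$$

Let $g_0$ be the function $g^n$ of the empty plane partition with empty legs. The sum of $g_0-g^n_\pi$ over $H_R$ counts the boxes $x\in\pi$ with $[x-n]\in H_R$. For large $R$, this condition cuts the column of leg $d$ over the cell $(i,j)$ at
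$$x_d=R+n_d+\min(i-n_{d+1},\,j-n_{d+2}).$$
Taking constant terms gives
$$\deg g^n_\pi=\deg g_0+|\pi|+\sum_d\sum_{(i,j)\in\lambda^d}\big(n_d+\min(i-n_{d+1},\,j-n_{d+2})\big).$$

To compute $\deg g_0$, we may assume by symmetry that $n_1\ge n_2\ge n_3$. If $y$ has minimum coordinate 0, then $g_0([y])=\min_c(n_c+y_c)$. Thus, as a sum of indicator functions,
$$g_0=\gamma\,\Lambda+\sum_{s=0}^{\beta-1}\Big(\{[ke_3]:k>s\}+[C(s,0)]_2\Big)+\sum_{s=0}^{\alpha+\beta-1}\big[C(\max(s-\beta,0),\,s)\big]_1.$$
By (3), $\deg g_0=-\gamma+\binom\beta2-\sum_{k=0}^{\alpha-1}k(k+\beta)$. This proves (9). ∎

### Proof of Theorem C

Let $F(a,b)$ be the product of three $\Phi$'s in the statement. Its lowest degree is $\frac12(a+b)(a+b+1)-1$, so both sums in the statement are summable. Put
$$W_0=\sum_{k,m\ge0}\Phi_2(\bar k,-1)\,\rho_1(k)\,\Phi_3(\bar m,\bar k)\,\rho_2(m)\,\Phi_1(0,\bar m),$$
$$G(a,m)=\Phi_2(-a-1,-1)\,\Phi_3(\bar m,a)\,\rho_2(m)\,\Phi_1(0,\bar m).$$
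The degrees in the $(k,m)$-term of $W_0$ are at least $k+m$. Those in $G(a,m)$ are at least $\frac12a(a+1)-a-1+m$. So all the rearrangements below are valid.

Apply parts 3 and 2 of Lemma 3 with $d=1$, $\eta=-1$ and $\xi=\bar m$. Multiply by $\rho_2(m)\Phi_1(0,\bar m)$ and sum over $m$. Since $\rho_2(0)\Phi_1(0,\bar0)=\mathbf e^{[C(0,-1)]_1}$, we get
$$\sum_{a\ge0}\sum_{m\ge0}(-1)^aG(a,m)=W_0+\mathbf e^\Lambda,\qquad -\sum_{a<0}\sum_{m\ge0}(-1)^aG(a,m)=W_0.$$

Now fix $a$ and apply Lemma 3 with $d=2$, $\eta=a$ and $\xi=0$. Use part 1 when $a\ge0$ and part 2 when $a<0$. The two identities become
$$\sum_{a,b\ge0}(-1)^{a+b}F(a,b)=W_0+\mathbf e^\Lambda,\qquad \sum_{a,b<0}(-1)^{a+b}F(a,b)=W_0.$$
Subtracting proves the theorem. ∎

## 6. Consequences

### A single determinant

The determinant formula [BFM, Theorem 1] extends to every case with $r=0$, including those with all $n_c>0$. By cyclic symmetry we may assume that $r_3=0$. Write
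$$(F*G)(x,y)=\sum_{a\ge0}(-1)^aF(x,a)\,G(-a-1,y),$$
and let $F(P,Q)$ denote the matrix $(F(P_i,Q_j))$.

**Corollary 4.** *If $r_3=0$, then*
$$\mathbf Z_n=(-1)^{r_1(n_2-r_1)+r_2(n_3-r_2)}\det\begin{pmatrix}\Phi_1(P^3,Q^2)&(\Phi_1*\Phi_3)(P^3,Q^1)&(\Phi_1*\Phi_3*\Phi_2)(P^3,Q^3)\\0&\Phi_3(P^2,Q^1)&(\Phi_3*\Phi_2)(P^2,Q^3)\\0&0&\Phi_2(P^1,Q^3)\end{pmatrix}.$$
*The blocks are rectangular, and the total size is $|n|-r_1-r_2$.*

*Proof.* Here $\mathbf Z_n=\mathbf E_n$. The Cauchy–Binet formula, applied to the product
$$\begin{pmatrix}M&M'&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&0\\0&N'\\0&N\end{pmatrix},$$
gives
$$\sum_{S}\det\big(M\ \ M'_S\big)\det\begin{pmatrix}N\\N'_S\end{pmatrix}=(-1)^{lk}\det\begin{pmatrix}M&M'N'\\0&N\end{pmatrix}.$$
In this identity $N$ has $l$ rows, and $S$ selects $k$ columns of $M'$ and the corresponding rows of $N'$, where $k$ is the number that makes the matrices square. Apply it to the sum over $A^2$ in (5), and then to the sum over $A^1$. ∎

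### The Durfee cube

Let $\operatorname{dur}(\pi)$ be the side of the largest cube contained in a finite plane partition $\pi$. For an infinite matrix $M$, let $\det(1+M)$ denote the sum of its finite principal minors.

**Corollary 5.** *Let $G_{ab}=(-1)^aq^{\binom{a+1}2+(a+1)b}$ for $a,b\ge0$. Then*
$$\sum_{\pi\text{ finite}}z^{\operatorname{dur}(\pi)}q^{|\pi|}=\det\Big(1+\frac{zq}{(q)_\infty^3}\,G^3\Big).$$
*At $z=1$, this determinant equals MacMahon's product $\prod_{k\ge1}(1-q^k)^{-k}$.*

*Proof.* Take empty legs and $n=t\mathbf 1$. Then $\mathcal E_n=\{\pi:\operatorname{dur}(\pi)=t\}$, all lists $P^d,Q^d$ are empty, and $\Delta=-t$. By (5) and (9), the coefficient of $z^t$ on the left is
$$\frac{q^t}{(q)_\infty^{3t}}\sum_A\det G_{A^3,A^2}\,\det G_{A^2,A^1}\,\det G_{A^1,A^3}.$$
By Cauchy–Binet, the sum over $A$ is the sum of the principal $t\times t$ minors of $G^3$. ∎

### MacMahon modules

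Let $q_1q_2q_3=1$, write $\mathbf q^y=q_1^{y_1}q_2^{y_2}q_3^{y_3}$, and assume that $\mathbf q^y=1$ only for $y\in\mathbb Z\mathbf 1$. We use two known facts about quantum toroidal $\mathfrak{gl}_1$. Both are stated in the lowest weight convention of [FJMM1].

**(R1)** [FJMM1, §3] At level $K=\mathbf q^n$, the MacMahon module with legs $\lambda$ and spectral parameter $w$ has a quotient $\mathcal N_n(\lambda;w)$ with basis $\mathcal P_n$, graded by volume. The Cartan currents act on $\pi$ by the $\ell$-weight
$$\frac{1-Kw/z}{1-w/z}\prod_{x\in\pi}\prod_c\frac{1-\mathbf q^{x-e_c}w/z}{1-\mathbf q^{x+e_c}w/z}, \tag{10}$$
where common factors are cancelled. The irreducible quotients of resonant MacMahon modules are the cases $r=0$. The Fock module of type $c$ is $\mathcal F_c(w)=\mathcal N_{e_c}(\varnothing;w)$.

**(R2)** [FJMM2, §3] Consider the category $\mathcal O$ of graded modules that are bounded below and have finite-dimensional graded pieces. Its Grothendieck ring is completed with respect to the grading. The $q$-character records the dimensions of the generalized $\ell$-weight spaces in each degree. It is an injective ring homomorphism on this completed ring.

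The normalization of [FJMM2] multiplies (10) by the constant $K^{-1/2}$. Choose square roots with $q_1^{1/2}q_2^{1/2}q_3^{1/2}=1$. The constant is then the same for all terms of each identity below, so we omit it.

**Corollary 6.** *The formula for $\mathbf Z_n$ given by Theorem B, and the identity of Theorem C, hold in the completed Grothendieck ring after the following substitutions.*

* *$\mathbf Z_n$ becomes $[\mathcal N_n(\lambda;w)]$, with $\pi$ in degree $|\pi|+\Delta$.*
* *$\Phi_c(x,y)$ becomes $[\mathcal F_c(Kw\,q_{c+1}^{\,x+1}q_{c+2}^{\,y+1})]$, with its lowest vector in degree $\tau(x)+\tau(y)-xy$.*
* *$\mathbf e^\Lambda$ becomes the class of the trivial module in degree $-1$.*

*In particular, $[\mathcal N_n(\lambda;w)]$ is an explicit signed sum of classes of tensor products having $n_c$ Fock factors of type $c$, for $c=1,2,3$.*

*Proof.* Put $(T_cg)(p)=g(p-e_c)$ and $\partial=(1-T_1)(1-T_2)(1-T_3)$. For every $g$ occurring in Theorems B and C, the function $\partial g$ has finite support. Define
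$$\Psi_g(z)=\prod_{p\in\Lambda}\big(1-K\mathbf q^pw/z\big)^{-\partial g(p)}.$$
Then $\Psi_{g+g'}=\Psi_g\Psi_{g'}$ and $\Psi_\Lambda=1$.

The function $g^n_\pi$ is the push-forward of $1_{\mathbb N^3}-1_{n+\mathbb N^3}-1_\pi$ under $x\mapsto[x-n]$. Therefore
$$\partial g^n_\pi=\delta_{[-n]}-\delta_{[0]}+\sum_{x\in\pi}\sum_c\big(\delta_{[x-n+e_c]}-\delta_{[x-n-e_c]}\big),$$
so $\Psi_{g^n_\pi}$ is exactly (10). By (9), the multiplicative map $\mathbf e^g\mapsto(\deg g,\Psi_g)$ sends $\mathbf Z_n$ to the $q$-character of $\mathcal N_n(\lambda;w)$.

For empty legs, $\mathbf Z_{e_c}=\Phi_c(0,0)$, and $\Phi_c(x,y)$ is its translate by $(x,y)_c$. Hence the same map sends $\Phi_c(x,y)$ to the $q$-character of $\mathcal F_c(w')$, where $q_cw'=Kw\,q_{c+1}^xq_{c+2}^y$. This is the stated spectral parameter, and the degrees are given by (3). The corollary now follows from (R2). ∎

For example, take $n=(1,1,0)$, with $\lambda^3=\varnothing$, $P^1=(\mu)$ and $Q^2=(\nu)$. The $a$-th term is
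$$(-1)^a\big[\mathcal F_1(wq_2^{-a}q_3^{\nu})\otimes\mathcal F_2(wq_1^{a+1}q_3^{\mu})\big].$$
These spectral parameters are exactly those of the complex proposed for this case in [BFM, §5].
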